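\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}[1]{\mathbb E\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb P\left\{#1\right\}}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\hh}{\mathfrak h}
\newcommand{\KK}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title[Exact tail asymptotics of rogue waves]{Exact Tail Asymptotics of Rogue Waves in the Weakly Nonlinear Schr\"odinger Equation, Uniformly in Time}
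\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $u$ solve the cubic Schr\"odinger equation on the circle with coupling constant $\pm\ve^2$ and a smooth stationary Gaussian initial datum. The probability that $|u(t,\cdot)|$ exceeds the level $z_0\ve^{-1/2}$ is known on the logarithmic scale, for times up to order $\ve^{-1}\log(1/\ve)$. On that scale the nonlinearity has no effect. We determine the exact asymptotics of this probability, uniformly over all real $t$. It equals Rice's formula for the linear equation multiplied by an explicit amplification factor. We give three applications: i) the time scales on which the factor changes, and its dependence on the sign of the nonlinearity, ii) the limit law of the initial datum given a rogue wave at time $t$, and iii) the exact asymptotics of the probability that a rogue wave ever occurs.

{\bf Key Words}: rogue waves; nonlinear Schr\"odinger equation; random initial data; exact tail asymptotics; Birkhoff coordinates.

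{\bf AMS Classification:} Primary 60G70; secondary 35Q55, 60F10, 37K10

\section{Introduction}

Let $\eta_k$, $k\in\Z$, be independent complex Gaussian random variables with density $\pi^{-1}e^{-|\eta|^2}$, and let $c_k>0$ be rapidly decreasing constants with $\sum_kc_k^2=1$. For $\kappa\in\R$ let $u$ be the global smooth solution of
\begin{equation}\label{nls}
i\partial_tu+\partial_x^2u=\kappa|u|^2u,\qquad u(0,x)=\sum_{k\in\Z}c_k\eta_ke^{ikx},\qquad x\in\T=\R/2\pi\Z .
\end{equation}
The equation is focusing for $\kappa<0$ and defocusing for $\kappa>0$. It is a standard model for the envelope of a random sea, in which a rogue wave of height $z$ at time $t$ is the event
$$\mathcal E(t,z)=\Big\{\sup_{x\in\T}|u(t,x)|>z\Big\}.$$
If $\kappa=0$, then $u(t,\cdot)$ is a stationary Gaussian process. Writing $\sim$ when the ratio of two quantities tends to 1, we have the classical formula of Rice (see, e.g., \cite{Pit})
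\begin{equation}\label{rice}
\pk{\mathcal E(t,z)}\sim\mathcal R(z):=2\sqrt\pi\,\sigma ze^{-z^2},\quad z\to\infty,\qquad \sigma^2=\sum_kk^2c_k^2-\Big(\sum_kkc_k^2\Big)^2 .
\end{equation}

For $\kappa\ne0$ the solution is not Gaussian, and the question is how \eqref{rice} changes. Janssen \cite{Jan} and Mori and Janssen \cite{MJ} derived corrections from a formal expansion based on the kurtosis. Dematteis, Grafke and Vanden-Eijnden \cite{DGV} proposed to compute the tail from the most likely initial datum that produces the event. For a fixed equation and a fixed time, prefactors in this approach can be computed numerically by Laplace's method; see \cite{STGS}.

The rigorous theory began with Garrido, Grande, Kurianski and Staffilani \cite{GGKS}. For $\kappa=\pm\ve^2$ and $c_k$ proportional to $e^{-b|k|}$ or $e^{-bk^2}$ they proved
\begin{equation}\label{ldp}
\lim_{\ve\to0}\ve\log\pk{\mathcal E(t,z_0\ve^{-1/2})}=-z_0^2,\qquad t=O(\ve^{-1}).
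\end{equation}
Liang and Wang \cite{LW} and Fan and Ye \cite{FY} extended \eqref{ldp} to slowly decaying $c_k$. As noted in \cite{FY}, these methods reach times $c\,\ve^{-1}\log(1/\ve)$. Logarithmic asymptotics are also known for a resonant variant of \eqref{nls} \cite{Gra}, for quasi-periodic data \cite{XL}, and for gravity water waves over long polynomial times \cite{BGMS}.

The limit in \eqref{ldp} is the same as for $\kappa=0$. These results therefore leave open whether the nonlinearity in \eqref{nls} makes rogue waves more likely, by how much, and what happens at later times. We settle these questions at the scaling of \eqref{ldp}. Theorem \ref{main} states that
\begin{equation}\label{goal}
\lim_{z\to\infty}\ \sup_{|\kappa|z^4\le\Lambda}\ \sup_{t\in\R}\ \left|\frac{\pk{\mathcal E(t,z)}}{\mathcal R(z)}-\A(\kappa,t,z)\right|=0
\end{equation}
for every $\Lambda>0$, with an explicit factor $\A(\kappa,t,z)\in[e^{-2\Lambda},e^{2\Lambda}]$. In particular, $\log\pk{\mathcal E(t,z_0\ve^{-1/2})}$ is determined up to $o(1)$ rather than $o(\ve^{-1})$, with no restriction on $t$.

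The paper is organised as follows. Section 2 contains the main result and a discussion of the method. Section 3 contains the applications. The proofs are in Section 4, except for those of two deterministic lemmas, which are in the Appendix.

\section{Main Result}

We first explain informally where the factor $\A$ comes from. Put $p_k=c_k^2$. At the moment of a rogue wave the Fourier coefficients of $u$ are close to $zp_k$, up to a translation and a common phase. In Birkhoff coordinates the flow only rotates each coefficient. Passing to these coordinates at time $0$, and back at time $t$, moves the coefficients by $O(|\kappa|z^3)$. Such a displacement changes a Gaussian tail at level $z$ by a factor $e^{O(|\kappa|z^4)}$. The two factors do not cancel, because the phases are aligned at time $t$ but not at time $0$.

We assume throughout:\\
{\bf A1:} $c_k>0$ for all $k\in\Z$, and $\sum_kc_k^2=1$;\\
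{\bf A2:} $\sup_k\kk^nc_k<\infty$ for every $n$, where $\kk=1+|k|$.\\
After normalisation, both spectra of \cite{GGKS} satisfy {\bf A1--A2}.

For $\varphi\in\T^\Z$ define
\begin{equation}\label{G}
G(\varphi)=\sum_{\substack{j,l,m\in\Z\\ j\ne m,\ l\ne m}}\frac{p_jp_lp_m}{(j-m)(l-m)}\Big(1-\cos(\varphi_j+\varphi_l-\varphi_m-\varphi_{j+l-m})\Big).
\end{equation}
This function is continuous in the product topology, and $|G|\le2$. Let $N_k$, $k\in\Z$, be a centered real Gaussian sequence with $\E{N_jN_k}=\frac12(p_k\delta_{jk}-p_jp_k)$. Set
\begin{equation}\label{phi}
\lambda=\kappa z^4,\qquad\tau=\kappa tz,\qquad\phi_k=k^2t-\kappa tz^2p_k^2-2\tau p_kN_k,
\end{equation}
and define the amplification factor
$$\A(\kappa,t,z)=\E{e^{-\lambda G(\phi)}}.$$

Let $\hh$ be the space of complex sequences with finite norm $\|a\|=(\sum_k\kk^8|a_k|^2)^{1/2}$. We write $\hat u(t)\in\hh$ for the Fourier coefficients of $u(t,\cdot)$, and $pe^{i\varphi}$ for the sequence $(p_ke^{i\varphi_k})$. A function of a sequence is called \emph{invariant} if it is unchanged by the maps
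$$(T_{\theta,x}a)_k=e^{i(\theta+kx)}a_k,\qquad\theta,x\in\T.$$

\begin{theo}\label{main}
Assume {\bf A1--A2} and let $\Lambda>0$. Then \eqref{goal} holds. More generally, let $f:\hh\times\hh\to\R$ be bounded, uniformly continuous and invariant in each argument. Then, as $z\to\infty$,
\begin{equation}\label{mainf}
\E{f\Big(\frac{\hat u(0)}z,\frac{\hat u(t)}z\Big)\mathbf 1_{\mathcal E(t,z)}}=\mathcal R(z)\Big(\E{f(pe^{i\phi},p)\,e^{-\lambda G(\phi)}}+o(1)\Big)
\end{equation}
uniformly in $t\in\R$ and $|\kappa|\le\Lambda z^{-4}$.
\end{theo}

\begin{remark}
i) In the notation of \cite{GGKS}, where $\kappa=\pm\ve^\alpha$, $z=z_0\ve^{-1/2}$ and $t\asymp\ve^{-\beta}$, the theorem covers all $\alpha\ge2$ and all $\beta$. This includes the supercritical times $\beta>\alpha-1$. We make no claim for $|\kappa|z^4\to\infty$, and in particular none for the fully nonlinear regime.\\
ii) The proof combines several known ideas. The Birkhoff coordinates are taken from \cite{GK,Mas}; see \cite{KLTZ} for the focusing case. The invariance of Gaussian laws under rotations that depend on the moduli was used for rogue waves in \cite{GGKS,BGMS}. The change of measure in Lemma \ref{gauss} is that of Siegmund and Yakir \cite{SY}; see also \cite{DY}. Conditioning on one value at the scale $1/z$ is the device behind the Pickands--Piterbarg lemma \cite{Pit} and its parameter-uniform version \cite{DHL}.\\
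iii) Under {\bf A1--A2} the Birkhoff map need not leave the Gaussian measure quasi-invariant, so we change variables in the low modes only. The high modes perturb the frequencies of the low ones, and any such perturbation matters when $t$ is large. The main new step is Lemma \ref{change}, which absorbs this perturbation exactly into the low actions.
\end{remark}

\section{Applications}

In this section {\bf A1--A2} hold and $z\to\infty$. The parameters $\kappa$ and $t$ may depend on $z$, subject to $|\lambda|\le\Lambda$. Let $d\varphi$ be the Haar probability measure on $\T^\Z$ and put
$$\A_\infty(\lambda)=\int_{\T^\Z}e^{-\lambda G(\varphi)}\,d\varphi,\qquad\phi^0_k=k^2t-\kappa tz^2p_k^2 .$$

\subsection{Time Scales and the Sign of the Nonlinearity}

\begin{cor}\label{scales}
i) If $\kappa tz^2\to0$, then $\pk{\mathcal E(t,z)}\sim e^{-\lambda G_0(t)}\mathcal R(z)$, where
$$G_0(t)=\sum_{j\ne m,\ l\ne m}p_jp_lp_m\frac{1-\cos\big(2(j-m)(l-m)t\big)}{(j-m)(l-m)} .$$
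ii) If $\tau\to0$, then $\pk{\mathcal E(t,z)}\sim e^{-\lambda G(\phi^0)}\mathcal R(z)$.\\
iii) If $|\tau|\to\infty$, then $\pk{\mathcal E(t,z)}\sim\A_\infty(\lambda)\mathcal R(z)$.
\end{cor}

For $\kappa=\pm\ve^2$ and $z=z_0\ve^{-1/2}$ we have $\lambda=\pm z_0^4$. The three cases are then $|t|\ll\ve^{-1}$, $|t|\ll\ve^{-3/2}$ and $|t|\gg\ve^{-3/2}$.

\begin{prop}\label{sign}
For every $\lambda\ne0$,
$$\A_\infty(\lambda)>e^{-\lambda\bar G},\qquad\text{where}\quad\bar G=\sum_mp_m\Big(\sum_{j\ne m}\frac{p_j}{j-m}\Big)^2>0 .$$
In particular, $\A_\infty(\lambda)>1$ in the focusing case.
\end{prop}

\begin{remark}
Up to normalisation, $G_0(t)$ is the periodic version of Janssen's first-order correction to the kurtosis \cite{Jan}, and $\bar G$ is its time average. Case i) thus confirms that the kurtosis governs the tail at early times. By Proposition \ref{sign}, exponentiating the averaged correction strictly underestimates the late-time probability, for either sign of $\kappa$.
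\end{remark}

\subsection{Shape and Precursors of a Rogue Wave}

The second question studied in \cite{GGKS} is which initial data produce a rogue wave. That paper exhibits a set of data whose probability has the logarithmic asymptotics \eqref{ldp}. Formula \eqref{mainf} gives the conditional law itself. Let $d(a,b)=\min_{\theta,x}\|T_{\theta,x}a-b\|$.

\begin{cor}\label{shape}
Conditionally on $\mathcal E(t,z)$ the following hold.\\
i) $d(\hat u(t)/z,p)\to0$ in probability.\\
ii) If $\tau\to0$, then $d(\hat u(0)/z,pe^{i\phi^0})\to0$ in probability.\\
iii) If $|\tau|\to\infty$ and $\lambda\to\lambda_0$, then $\hat u(0)/z$ converges in law, modulo the maps $T_{\theta,x}$, to $pe^{i\vartheta}$, where $\vartheta$ has law $\A_\infty(\lambda_0)^{-1}e^{-\lambda_0G(\varphi)}d\varphi$.
\end{cor}

At the scaling of \eqref{ldp}, a rogue wave therefore has a deterministic precursor for $|t|\ll\ve^{-3/2}$. For $|t|\gg\ve^{-3/2}$ the initial phases are spread over the whole torus.

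\subsection{The Maximum over All Times}

For $y\ge0$ put
$$\chi(y)=e^{-y^2}\E{e^{2y|\eta_0|}}=e^{-y^2}+2y\int_{-y}^\infty e^{-x^2}dx .$$
We have $\chi(0)=1$ and $\sqrt\pi\le\chi'\le2\sqrt\pi$, so the product below converges.

\begin{theo}\label{ever}
Uniformly in $0<|\kappa|\le\Lambda z^{-4}$,
$$\pk{\sup_{t\ge0}\sup_{x\in\T}|u(t,x)|>z}\sim\A_\infty(\lambda)\,\frac{e^{-z^2}}{2\sqrt\pi\,z}\prod_{k\in\Z}\chi(zc_k).$$
\end{theo}

\begin{remark}
The product grows faster than every power of $z$. For $c_k$ proportional to $e^{-b|k|}$ its logarithm is asymptotic to $b^{-1}\log^2z$. For $\kappa=0$ the solution is periodic in $t$, and by Piterbarg's inequality \cite[Theorem 8.1]{Pit} the same probability is at most a power of $z$ times $e^{-z^2}$. Hence an arbitrarily weak nonlinearity of either sign raises it by a superpolynomial factor.
\end{remark}

\section{Proofs}

The letters $C$ and $c$ stand for positive constants that depend only on $(c_k)$ and $\Lambda$; their values may change. We write $a=\hat u(0)=(c_k\eta_k)$ for the random initial datum, except in deterministic statements. For a sequence $v$ put
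$$|v|_1=\sum_k|v_k|,\qquad V(v;\theta,x)=\re\sum_kv_ke^{i(\theta+kx)},\qquad M(v)=\max_{\theta,x}V(v;\theta,x).$$
Then $M(v)\le|v|_1\le C\|v\|$ and $\mathcal E(t,z)=\{M(\hat u(t))>z\}$. We write $|v|$ and $|v|^2$ for the sequences $(|v_k|)$ and $(|v_k|^2)$. Real sequences $I$ are measured in the norm $\|I\|_*=\sum_k\kk^8|I_k|$.

The first lemma collects the facts about Birkhoff coordinates that we need. It is derived from \cite{Mas} in the Appendix.

\begin{lem}\label{birk}
There exist $r>0$ and a bounded homogeneous cubic map $B:\hh\to\hh$, commuting with all $T_{\theta,x}$, such that the following holds. For each $\kappa\in\R$ there are a real analytic map $\Phi_\kappa:\{|\kappa|\|a\|^2<r\}\to\hh$ and real analytic functions $\Gamma_k$ on $\{|\kappa|\|I\|_*<2r\}$ with these properties.\\
i) $\|\Phi_\kappa(a)-a-\kappa B(a)\|\le C\kappa^2\|a\|^5$ and $\|D\Phi_\kappa(a)-\mathrm{id}\|\le C|\kappa|\|a\|^2$.\\
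ii) For every smooth solution with $|\kappa|\|\hat u(0)\|^2<r/4$ and every $t\in\R$ we have $\|\hat u(t)\|\le2\|\hat u(0)\|$. Moreover, $w(t)=\Phi_\kappa(\hat u(t))$ satisfies $w_k(t)=e^{-it\omega_k}w_k(0)$, where, with $I=|w(0)|^2$,
$$\omega_k=k^2+2\kappa\sum_jI_j-\kappa F_k(I),\qquad F_k(I)=I_k-\Gamma_k(I).$$
iii) $\|D^n\Gamma_k(I)\|\le C\kk^8|\kappa|\,\|I\|_*^{2-n}$ for $n=0,1,2$.\\
iv) The function $g(\varphi)=\re\sum_ke^{-i\varphi_k}B_k(pe^{i\varphi})$ is continuous on $\T^\Z$, and $G=2(g(0)-g)$.
\end{lem}

Since $\|a\|^2$ has a finite exponential moment, we can fix $R>\|p\|+2$ such that
\begin{equation}\label{big}
\pk{\|a\|\ge Rz}\le Ce^{-2z^2}.
\end{equation}
Write $w=\Phi_\kappa(a)$. For $\|a\|\le(R+1)z$ and $z$ large, Lemma \ref{birk} gives
\begin{equation}\label{exp}
w=a+\kappa B(a)+O(z^{-3}),\qquad\hat u(t)=w(t)-\kappa B(w(t))+O(z^{-3})
\end{equation}
in $\hh$, uniformly in $t$. The cubic terms are $O(z^{-1})$, and so
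\begin{equation}\label{l1}
\sup_{t}M(\hat u(t))\le|a|_1+C/z .
\end{equation}

Define the set of low modes by
$$\KK=\{k\in\Z:\ zc_k\kk^2\ge1\}.$$
By {\bf A1} it increases to $\Z$, and by {\bf A2} we have $\max_{k\in\KK}\kk=z^{o(1)}$. We split every sequence as $v=v'+v''$, with $v'$ supported on $\KK$ and $v''$ on its complement. Put
\begin{equation}\label{Y}
Y=z|a''|_1\le\sum_{k\notin\KK}\kk^{-2}|\eta_k|,\qquad W=1+\|a\|+\sum_{k\in\Z}\kk^{-2}|\eta_k| .
\end{equation}
Then $Y\le W$, $Y\to0$ almost surely, and $\E{e^{bW}}<\infty$ for every $b$. Let
$$\mathcal D=\{a\in\hh:\ \|a'\|<Rz,\ \|a''\|<z^{-1/4}\}.$$

For $b\in\C^\KK$ with $\|b\|=O(z)$ define
$$(U_tb)_k=e^{-it(k^2-\kappa F_k(|b|^2))}\,b_k,\qquad k\in\KK.$$
The angles depend only on $|b|$. Hence $U_t$ has inverse $U_{-t}$, commutes with $T_{\theta,x}$, and preserves the law of $a'$ on each centered ball of radius $O(z)$. The next lemma is also proved in the Appendix.

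\begin{lem}\label{change}
For $z$ large and every fixed $a''$ with $\|a''\|<z^{-1/4}$ there is a $C^1$ map $\Theta:\{\|a'\|<Rz\}\to\C^\KK$, independent of $t$, such that $b=\Theta(a')$ satisfies
$$\|b-w'\|\le z^{-4/3},\qquad\|D\Theta-\mathrm{id}\|\le z^{-1/5},\qquad\sup_{t\in\R}\|U_tb-e^{i\alpha t}w'(t)\|\le z^{-10/9},$$
where $\alpha=2\kappa\sum_j|w_j|^2$.
\end{lem}

The last lemma describes the Gaussian vector $a'$ near a high peak. Put $s=\sum_{k\in\KK}p_k$, and note that
$$z^2(1-s)\le\sum_{k\notin\KK}\kk^{-4}\to0 .$$
The variable $X=\re\sum_{k\in\KK}a_k$ is $N(0,s/2)$ and independent of $n=a'-Xp'/s$. As $z\to\infty$,
$$n\to a-p\,\re\sum_ka_k\quad\text{in }\hh,\ \text{almost surely}.$$
We take for $(N_k)$ the real part of this limit; it has the covariance prescribed in Section 2. For $y\in\R$ set
$$v_y=\Big(z+\frac yz\Big)\frac{p'}s+n,\qquad h_y=z(M(v_y)-z),\qquad D_y=\frac{e^{2zM(v_y)}}{z^2Z(v_y)},$$
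where $Z(v)=(2\pi)^{-2}\iint_{\T^2}e^{2zV(v;\theta,x)}d\theta\,dx$.

\begin{lem}\label{gauss}
i) For every invariant Borel function $H\ge0$ on $\C^\KK$,
$$\E{H(a')}=\frac{ze^{-z^2/s}}{\sqrt{\pi s}}\int_\R\rho_z(y)\,\E{H(v_y)e^{-2h_y}D_y}dy,\qquad\rho_z(y)=e^{2y-(2y+y^2/z^2)/s}.$$
ii) For $z$ large, $\rho_z(y)\le Ce^{-y^2/(2z^2)}$. If $\|v_y\|\le(R+1)z$, then $D_y\le C$. If $y>-z^2/2$, then $y\le h_y\le y+CW^2$.\\
iii) There is a finite random variable $q$, depending only on $(\im a_k)$, such that almost surely, for each fixed $y$,
$$\rho_z(y)\to1,\qquad h_y\to y+q,\qquad D_y\to4\pi\sigma .$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{gauss}.} By the definition of $Z$,
$$\E{H(a')}=\frac1{(2\pi)^2}\iint_{\T^2}\E{H(a')\frac{e^{2zV(a';\theta,x)}}{Z(a')}}d\theta\,dx .$$
The functions $H$, $Z$ and the law of $a'$ are invariant. So the inner expectation equals $\E{H(a')e^{2zX}/Z(a')}$ for all $\theta,x$. Conditioning on $X=z+y/z$ gives i).

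The statements about $\rho_z$ follow from $z^2(1-s)\to0$. If $\|v\|\le(R+1)z$, then the second derivatives of $2zV(v;\cdot)$ are $O(z^2)$. Integrating over a disc of radius $1/z$ around a maximiser gives $Z(v)\ge cz^{-2}e^{2zM(v)}$, which is the bound on $D_y$.

Next, $p_0,p_1>0$ and $V(n;0,0)=0$. Hence, for $y>-z^2/2$ and $|\theta|,|x|\le\pi$,
\begin{equation}\label{peak}
V(v_y;\theta,x)\le z+y/z-cz(\theta^2+x^2)+C\|n\|(|\theta|+|x|),
\end{equation}
with equality at the origin. Since $\|n\|\le CW$, this gives the bounds on $h_y$.

Finally, put $Q(\theta,x)=\sum_kp_k(\theta+kx)^2$, a quadratic form with determinant $\sigma^2$. By Taylor's formula,
$$z\big(V(v_y;\theta/z,x/z)-z\big)\to y-\tfrac12Q(\theta,x)-\sum_k(\theta+kx)\im a_k$$
locally uniformly on $\R^2$. Write $y+q$ for the maximum of the right-hand side. By \eqref{peak} and dominated convergence, $h_y\to y+q$ and
$$D_y^{-1}\to(2\pi)^{-2}\iint_{\R^2}e^{-Q(\theta,x)}d\theta\,dx=(4\pi\sigma)^{-1}.$$
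\QED

\noindent{\bf Proof of Theorem \ref{main}.} By linearity we may assume $1\le f\le2$. It suffices to show that every sequence of admissible triples $(z,\kappa,t)$ with $z\to\infty$ has a subsequence along which \eqref{mainf} holds. We may thus suppose that $\lambda\to\lambda_0$, and that either $\tau$ is bounded or $|\tau|\to\infty$.

\smallskip
{\it\underline{Localisation}}. Since $\chi(y)\le1+4y$, we have $\E{e^{2z|a'|_1}}\le e^{z^2}(1+4z)^{|\KK|}$. By the definition of $\KK$,
$$z\|a''\|^2\le\sum_k\kk^6c_k|\eta_k|^2,$$
and the right-hand side has a finite exponential moment. Hence $\pk{\|a''\|\ge z^{-1/4}}\le Ce^{-c\sqrt z}$. Markov's inequality, the independence of $a'$ and $a''$, and the Cauchy--Schwarz inequality give
$$\pk{|a|_1>z-C/z,\ \|a''\|\ge z^{-1/4}}\le Ce^{-z^2}(1+4z)^{|\KK|}\,\E{e^{4W}}^{1/2}e^{-c\sqrt z}=o(e^{-z^2}).$$
With \eqref{big} and \eqref{l1}, this shows that $\{a\notin\mathcal D\}$ contributes $o(\mathcal R(z))$ to the left-hand side of \eqref{mainf}. Let $P$ denote the contribution of $\{a\in\mathcal D\}$.

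\smallskip
{\it\underline{Reduction to a Gaussian vector}}. All error terms in this step are deterministic and uniform on $\mathcal D$. Let $b=\Theta(a')$ and $v=U_tb$. By \eqref{exp},
$$\|w''\|\le Cz^{-1/4},\qquad z|w''|_1\le Y+C\sum_{k\notin\KK}\kk^{-4}=Y+o(1).$$
The map $\kappa B$ has Lipschitz constant $O(z^{-2})$ on balls of radius $O(z)$. So \eqref{exp} and Lemma \ref{change} yield
\begin{equation}\label{height}
z\,\big|M(\hat u(t))-M(v-\kappa B(v))\big|\le Y+\epsilon_z
\end{equation}
for some $\epsilon_z\to0$. They also yield $f(\hat u(0)/z,\hat u(t)/z)=f(b/z,v/z)+o(1)$.

Fix $a''$. By Lemma \ref{change}, $\Theta$ is injective. Its Jacobian is $(1+O(z^{-1/5}))^{2|\KK|}=1+o(1)$. The map $\Theta-\mathrm{id}$ is a contraction of size $O(z^{-1})$, so the image of $\Theta$ lies between the centered balls of radii $(R-1)z$ and $(R+1)z$. On this image, the push-forward by $\Theta$ of the law of $a'$ has density $(1+o(1))e^L$ with respect to the law of $a'$, where
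$$L=\sum_{k\in\KK}\frac{|b_k|^2-|a_k|^2}{p_k}=\sum_{k\in\KK}\frac{2\re(\bar b_k\Delta_k)-|\Delta_k|^2}{p_k},\qquad\Delta=b-a'=\kappa B(b)'+O(z^{-4/3}).$$
Since $\|\Delta\|\le C/z$, for $k\in\KK$ we have
$$\frac{|\Delta_k|}{c_k}\le\delta_k:=\frac C{zc_k\kk^4}\le C\kk^{-2}.$$
Each $\delta_k$ tends to $0$, so $\sum_{k\in\KK}\delta_k\to0$. Writing $|b_k|/p_k=z+(|b_k|/c_k-zc_k)/c_k$, we obtain $|L-L_0(b)|\le\Xi(b)+o(1)$, where
$$L_0(b)=2z\kappa\,\re\sum_{k\in\KK}e^{-i\arg b_k}B_k(b),\qquad\Xi(b)=2\sum_{k\in\KK}\delta_k\Big|\frac{|b_k|}{c_k}-zc_k\Big| .$$

Now substitute $b=U_{-t}v$. This preserves the law of $a'$, the norm and $\Xi$. Using \eqref{height} and integrating over $a''$, we get
\begin{equation}\label{sand}
(1+o(1))\,\E{H_-(a')}\le P\le(1+o(1))\,\E{H_+(a')},
\end{equation}
where
\begin{align*}
H_\pm(v)={}&f(U_{-t}v/z,v/z)\,e^{L_0(U_{-t}v)\pm\Xi(v)}\,\mathbf 1\big\{\|v\|<(R\pm1)z,\ \|a''\|<z^{-1/4}\big\}\\
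&\times\mathbf 1\big\{z(M(v-\kappa B(v))-z)>\mp(Y+\epsilon_z)\big\}.
\end{align*}
These functions are invariant. We apply Lemma \ref{gauss} i) to them, conditionally on $a''$.

\smallskip
{\it\underline{Domination}}. Where $H_\pm(v_y)\ne0$, both $L_0(U_{-t}v_y)$ and $z\|\kappa B(v_y)\|$ are bounded. In particular $h_y>-CW$ there. From $||v_k|-zp_k|\le|v_k-zp_k|$ we also get $\Xi(v_y)\le C(W+|y|/z)$. Lemma \ref{gauss} ii) now gives
$$\rho_z(y)H_\pm(v_y)e^{-2h_y}D_y\le Ce^{CW}e^{-y^2/(4z^2)}e^{-2h_y}\mathbf 1\{h_y>-CW\}.$$
The contribution of $y\le-z^2/2$ to the integral therefore tends to $0$. For $y>-z^2/2$ we have $y\le h_y\le y+CW^2$, so the right-hand side is at most
$$Ce^{CW}e^{-2\max(y,0)}\mathbf 1\{y>-CW^2\}.$$
This bound does not depend on $z$ and is integrable with respect to $dy\otimes\mathbb P$.

\smallskip
{\it\underline{Pointwise limits}}. Fix $y$. Almost surely, $v_y/z\to p$ in $\hh$, $Y\to0$, $\Xi(v_y)\to0$, and the first indicator in $H_\pm(v_y)$ is eventually $1$. Moreover, $z\kappa B(v_y)\to\lambda_0B(p)$. By \eqref{peak}, the maximisers of $V(v_y;\cdot)$ and of $V(v_y-\kappa B(v_y);\cdot)$ tend to the origin. Hence
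$$z\big(M(v_y-\kappa B(v_y))-z\big)\to y+q-\lambda_0g(0).$$
Put $\psi_k=t(k^2-\kappa F_k(|v_y|^2))$ for $k\in\KK$, and $\psi_k=0$ otherwise. Then $U_{-t}v_y/z-pe^{i\psi}\to0$ in $\hh$, and $\arg(U_{-t}v_y)_k-\psi_k\to0$ in $\T$ for each $k$. It follows that $L_0(U_{-t}v_y)-2\lambda_0g(\psi)\to0$.

Let $f_0(\varphi)=f(pe^{i\varphi},p)e^{2\lambda_0g(\varphi)}$, a continuous function on $\T^\Z$. By \eqref{sand}, Lemma \ref{gauss} and dominated convergence,
\begin{equation}\label{almost}
\frac P{\mathcal R(z)}=\int_\R\E{f_0(\psi)J_y}dy+o(1),\qquad J_y=2e^{-2(y+q)}\mathbf 1\{y+q>\lambda_0g(0)\}.
\end{equation}
We have $\int_\R J_y\,dy=e^{-2\lambda_0g(0)}$ and $G=2(g(0)-g)$. Thus \eqref{mainf} follows from \eqref{almost} once we show that, for each $y$,
\begin{equation}\label{dec}
\E{f_0(\psi)J_y}-\E{f_0(\phi)}\E{J_y}\to0 .
\end{equation}

{\it\underline{Proof of \eqref{dec} for bounded $\tau$}}. By Lemma \ref{birk} iii), for each fixed $k$,
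$$F_k(|v_y|^2)=z^2p_k^2+2zp_kN_k+o(z)\quad\text{almost surely}.$$
Since $\kappa t=O(1/z)$, we get $\psi_k-\phi_k\to0$, and so $f_0(\psi)-f_0(\phi)\to0$. The sequence $\phi$ depends only on $(\re a_k)$, while $J_y$ depends only on $(\im a_k)$. They are therefore independent, and \eqref{dec} follows.

\smallskip
{\it\underline{Proof of \eqref{dec} for $|\tau|\to\infty$}}. We show that
\begin{equation}\label{equi}
\E{f_0(\phi)}\to\int f_0\,d\varphi,\qquad\E{f_0(\psi)J_y}\to\E{J_y}\int f_0\,d\varphi .
\end{equation}
By the Stone--Weierstrass theorem we may replace $f_0$ by a character $e^{im\cdot\varphi}$, where $m\ne0$ is a finitely supported integer sequence. The sequence $(m_kp_k)$ is not constant, so $\sum_km_kp_kN_k$ has positive variance. This gives the first limit.

For the second, choose $j,l$ with $m_j\ne0$ and $m_l=0$. Write $a=\tilde a+\xi(e_j-e_l)$, where $e_j,e_l$ are coordinate vectors and $\xi$ is a non-degenerate real Gaussian variable independent of $\tilde a$. Fix $\tilde a$. Once $j,l\in\KK$, the variable $X$ does not depend on $\xi$, and $\partial_\xi v_y=e_j-e_l$. By Lemma \ref{birk} iii),
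$$\partial_\xi(m\cdot\psi)=-\kappa t\big(2m_j\re(v_y)_j+O(z^{-1})\big)=-\tau\big(2m_jp_j+o(1)\big),$$
uniformly for bounded $\xi$. Hence, on every bounded interval,
$$2m_jp_j\int e^{im\cdot\psi}d\xi=\frac i\tau\int\partial_\xi e^{im\cdot\psi}\,d\xi+o(1)\to0 .$$
By approximation with step functions, $\int e^{im\cdot\psi}\gamma(\xi)\,d\xi\to0$ for every $\gamma\in L^1(\R)$. Take for $\gamma$ the product of $J_y$ and the density of $\xi$, and then integrate over $\tilde a$. This proves \eqref{equi}, and hence the theorem. \QED

\noindent{\bf Proof of Corollary \ref{scales}.} Cases i) and ii) follow from \eqref{phi} and the uniform continuity of $G$, since $(j+l-m)^2+m^2-j^2-l^2=2(j-m)(l-m)$. Case iii) follows from the first limit in \eqref{equi}, which holds for every continuous function on $\T^\Z$. \QED

\noindent{\bf Proof of Proposition \ref{sign}.} Every cosine in \eqref{G} has mean zero, so $\int G\,d\varphi=\bar G$. By {\bf A2}, $m\sum_{j\ne m}p_j/(j-m)\to-1$ as $m\to\infty$, and therefore $\bar G>0$. The coefficient of $\cos(2\varphi_j-\varphi_{j-1}-\varphi_{j+1})$ in $G$ is
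$$-p_{j-1}p_j^2p_{j+1}\big(p_{j-1}^{-1}-2p_j^{-1}+p_{j+1}^{-1}\big).$$
These coefficients cannot all vanish, because $p_j^{-1}\to\infty$ as $j\to\pm\infty$. Thus $G$ is not constant, and Jensen's inequality is strict. \QED

\noindent{\bf Proof of Corollary \ref{shape}.} Divide \eqref{mainf} by its special case $f=1$. For i) take $f(a,b)=\min(1,d(b,p))$. For ii) pass to a subsequence along which $\phi^0\to\varphi^*$ in $\T^\Z$, and take $f(a,b)=\min(1,d(a,pe^{i\varphi^*}))$. For iii) take $f$ depending only on its first argument and use the first limit in \eqref{equi}. \QED

\noindent{\bf Proof of Theorem \ref{ever}.} Write $a_k=c_kr_ke^{i\vartheta_k}$ with $r_k=|\eta_k|$. The sequence $\vartheta$ has law $d\varphi$ and is independent of $(r_k)$. Put $\Pi(z)=e^{-z^2}\prod_k\chi(zc_k)$ and $M^*=\sup_{t\ge0}M(\hat u(t))$.

\smallskip
{\it\underline{The tail of $|a|_1$}}. We have $\E{e^{2z|a|_1}}=e^{2z^2}\Pi(z)$. Let $\mathbb P_z$ have density proportional to $e^{2z|a|_1}$ with respect to $\mathbb P$. Under $\mathbb P_z$ the variables $r_k-zc_k$ are independent, with densities proportional to $(x+zc_k)_+e^{-x^2}$. Their second moments are bounded uniformly in $k$ and $z$. For fixed $k$, the density converges uniformly to $\pi^{-1/2}e^{-x^2}$.

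Since $\sum_kc_k<\infty$, the sum $|a|_1-z=\sum_kc_k(r_k-zc_k)$ converges in law to $N(0,1/2)$. Separating the summand $k=0$ shows that its density is bounded and converges locally uniformly. Undoing the change of measure, we obtain
\begin{equation}\label{tail1}
\pk{|a|_1>z+y/z}\sim e^{-2y}\frac{\Pi(z)}{2\sqrt\pi\,z},
\end{equation}
locally uniformly in $y$. Let $\mathcal G=\{\||a|-zp\|\le z^{3/4}\}$. Chebyshev's inequality gives $\mathbb P_z\{\mathcal G^c\}\le Cz^{-3/2}$. Together with \eqref{big} and \eqref{l1}, this yields
\begin{equation}\label{tail2}
\pk{|a|_1>z-C/z,\ \mathcal G^c}+\pk{M^*>z,\ \mathcal G^c}=o(\Pi(z)/z).
\end{equation}

{\it\underline{Non-resonance}}. Let $m\ne0$ be a finitely supported integer sequence. The function $a\mapsto m\cdot\omega$ is real analytic on $\{\|a\|<Rz\}$. Its quadratic part is $\kappa\sum_j(2\sum_km_k-m_j)|a_j|^2$, which is not zero because $\kappa\ne0$. Hence at each zero of the function some Taylor term is non-zero. That zero is then isolated on a line through it whose direction is finitely supported and has rational real and imaginary parts.

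There are countably many such directions, and the conditional laws of $a$ along the corresponding lines have densities. So $m\cdot\omega\ne0$ almost surely on $\{\|a\|<Rz\}$. By Kronecker's theorem, $\{w(t):t\ge0\}$ is almost surely dense in $\{|w|e^{i\varphi}:\varphi\in\T^\Z\}$. Since $B$ commutes with $T_{\theta,x}$, \eqref{exp} gives
\begin{equation}\label{torus}
M^*=\max_{\varphi\in\T^\Z}\re\sum_k\Big(|w_k|e^{i\varphi_k}-\kappa B_k(|w|e^{i\varphi})\Big)+O(z^{-3}).
\end{equation}

{\it\underline{Conclusion}}. The following estimates are uniform on $\mathcal G$. Comparison with $\varphi=0$ shows that a maximiser in \eqref{torus} satisfies $\sum_k|w_k|(1-\cos\varphi_k)\le C/z$. It therefore tends to $0$ in $\T^\Z$, and
$$z(M^*-|w|_1)=-\lambda g(0)+o(1).$$
By \eqref{exp}, $z\,||w_k|-|a_k||\le C\kk^{-4}$, and for each fixed $k$,
$$z(|w_k|-|a_k|)=\lambda\re\big(e^{-i\vartheta_k}B_k(pe^{i\vartheta})\big)+o(1).$$
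Summing over $k$, we find
$$z(M^*-|a|_1)=\lambda(g(\vartheta)-g(0))+o(1)=-\tfrac12\lambda G(\vartheta)+o(1).$$
Now condition on $\vartheta$ and use \eqref{tail1} and \eqref{tail2}. This gives $\pk{M^*>z}\sim\A_\infty(\lambda)\Pi(z)/(2\sqrt\pi z)$. \QED

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{birk}.} We use the following result, which is \cite[Theorem 1.1]{Mas} after rescaling the period and the amplitude; see also \cite{GK}.

\emph{For $\kappa=1$ there is a real analytic canonical map $\Phi$ from a neighbourhood of $0$ in $\hh$ to $\hh$, with $\Phi(0)=0$ and $D\Phi(0)=\mathrm{id}$, such that in the coordinates $w=\Phi(a)$ the Hamiltonian is a real analytic function $\mathcal H$ of $I=|w|^2$, the mass is $\sum_kI_k$, and the momentum is $\sum_kkI_k$. The equation becomes $i\dot w_k=\partial_k\mathcal H(I)w_k$.}

Here $\mathcal H$ is given by a power series that converges for small $\|I\|_*$.

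The map $\Phi$ is canonical and preserves mass and momentum, so it commutes with their flows $T_{\theta,x}$. Its Taylor series is therefore $\sum_{n\ge0}\Phi^{(n)}$, where $\Phi^{(n)}$ has degree $n+1$ in $a$ and degree $n$ in $\bar a$. Put $B=\Phi^{(1)}$ and $\Phi_\kappa=\sum_n\kappa^n\Phi^{(n)}$. For small $r$ this series converges on $\{|\kappa|\|a\|^2<r\}$, and i) holds.

Let $\mathcal X_\kappa$ be the vector field of \eqref{nls} in Fourier variables. For $\kappa>0$ and rapidly decreasing $a$, rescaling $a$ by $\sqrt\kappa$ gives
\begin{equation}\label{conj}
i\big(D\Phi_\kappa(a)\mathcal X_\kappa(a)\big)_k=\partial_k\mathcal H\big(\kappa|\Phi_\kappa(a)|^2\big)\,\Phi_\kappa(a)_k .
\end{equation}
Both sides are analytic in $\kappa$ on the interval $|\kappa|\|a\|^2<r$. Hence \eqref{conj} also holds for $\kappa\le0$. It implies that $|w_k(t)|$ is constant while the solution stays in the domain of $\Phi_\kappa$. For $r$ small, i) and a continuity argument then give $\|\hat u(t)\|\le2\|\hat u(0)\|$ for all $t$. The frequencies are $\omega_k=\partial_k\mathcal H(\kappa I)$.

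It remains to identify the lowest order terms, by the usual normal form computation (cf.\ \cite{KP}). For finitely supported $a$ write
$$B_k(a)=\sum_{j+l-m=k}\beta_{jlm}a_ja_l\bar a_m,\qquad\beta_{jlm}=\beta_{ljm}.$$
The terms of order $\kappa^0$ in \eqref{conj} give $\partial_k\mathcal H(0)=k^2$. The terms of order $\kappa$ give
$$\sum_{j+l-m=k}\big(1-2(j-m)(l-m)\beta_{jlm}\big)a_ja_l\bar a_m=a_k\sum_j\partial_j\partial_k\mathcal H(0)|a_j|^2 .$$
Comparing monomials, we get $\partial_j\partial_k\mathcal H(0)=2-\delta_{jk}$, and $\beta_{jlm}=1/(2(j-m)(l-m))$ whenever $j\ne m$ and $l\ne m$.

Let $\mathcal H_{\ge3}$ be the sum of the Taylor terms of $\mathcal H$ of degree at least three. Put $\Gamma_k(I)=\kappa^{-1}(\partial_k\mathcal H_{\ge3})(\kappa I)$, with $\Gamma_k=0$ for $\kappa=0$. Then ii) holds. Since $\|e_k\|_*=\kk^8$, Cauchy's estimates give iii).

Finally, $\varphi\mapsto pe^{i\varphi}$ is continuous from $\T^\Z$ to $\hh$, so $g$ is continuous. The monomials of $B_k$ with $j=m$ or $l=m$ have the form $|a_m|^2a_k$, and they contribute equally to $g(0)$ and $g(\varphi)$. The other monomials give $2(g(0)-g(\varphi))=G(\varphi)$, first for truncations of $p$ and then for $p$ by continuity. \QED

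\noindent{\bf Proof of Lemma \ref{change}.} On sequences supported on $\KK$, the norms $\|\cdot\|$, $\|\cdot\|_*$ and the maximum norm $|\cdot|_\infty$ agree up to factors $z^{o(1)}$. We write $A_1\lesssim A_2$ if $A_1\le z^{o(1)}A_2$ uniformly on $\mathcal D$. Derivatives of $w$, $I=|w|^2$ and the quantities built from them are taken with respect to $a'$.

By \eqref{exp} and Lemma \ref{birk} i),
$$\|I''\|_*\le Cz^{-1/2},\qquad\|DI'\|\le Cz,\qquad\|DI''\|\le1 .$$
By Lemma \ref{birk} iii), for $k\in\KK$ and arguments of norm $O(z^2)$,
$$\|D\Gamma_k\|\lesssim z^{-2},\qquad\|D^2\Gamma_k\|\lesssim z^{-4}.$$

Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\ell=z^{-9/8}$ and $\zeta_k=\zeta(I_k/\ell^2)$, so that $\|D\zeta_k\|\le C/\ell$. Consider the following equation for $\xi\in\R^\KK$:
\begin{equation}\label{fix}
\xi_k=\Gamma_k(\tilde I)-\Gamma_k(I),\qquad\tilde I_k=I_k+\zeta_k\xi_k,\qquad k\in\KK,
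\end{equation}
where $\tilde I$ vanishes outside $\KK$. On $\{|\xi|_\infty\le1\}$ the right-hand side has Lipschitz constant $\lesssim z^{-2}$. At $\xi=0$ its size is $\lesssim z^{-2}\|I''\|_*$. Hence \eqref{fix} has a unique solution in this set, the solution is $C^1$ in $a'$, and $|\xi|_\infty\lesssim z^{-5/2}$.

Differentiating \eqref{fix} gives
$$D\xi_k=\big(D\Gamma_k(\tilde I)-D\Gamma_k(I)\big)DI'+D\Gamma_k(\tilde I)\,D(\tilde I-I')-D\Gamma_k(I)\,DI''.$$
Therefore
$$\|D\xi\|\lesssim z^{-7/2}+z^{-2}\big(\|D\xi\|+|\xi|_\infty/\ell\big)+z^{-2},$$
and so $\|D\xi\|\lesssim z^{-2}$.

Define $b=\Theta(a')$ by
$$b_k=w_k\sqrt{1+\zeta_k\xi_k/I_k},\qquad k\in\KK,$$
with $b_k=w_k$ where $\zeta_k=0$. Where $\zeta_k\ne0$ we have $I_k\ge\ell^2$, and thus $|\zeta_k\xi_k/I_k|\lesssim z^{-1/4}$. So $\Theta$ is well defined and $C^1$, and
$$\|b-w'\|\lesssim\frac{|\xi|_\infty}\ell\lesssim z^{-11/8},\qquad\|D(b-w')\|\lesssim\frac{|\xi|_\infty}{\ell^2}+\frac{\|D\xi\|}\ell\lesssim z^{-1/4}.$$
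Since $\|Dw'-\mathrm{id}\|\le Cz^{-2}$, the first two claims follow.

For the third claim, note that $|b|^2=\tilde I$. If $\zeta_k=1$, then \eqref{fix} says exactly that $F_k(|b|^2)=F_k(I)$. In that case
$$|(U_tb)_k-e^{i\alpha t}w_k(t)|=|b_k-w_k|\qquad\text{for every }t\in\R .$$
If $\zeta_k<1$, then $|w_k|,|b_k|\le2\ell$, and the same difference is at most $4\ell$. Hence $\sup_t\|U_tb-e^{i\alpha t}w'(t)\|\lesssim z^{-9/8}$, which proves the third claim. \QED

\end{document}
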